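\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[A de Finetti Theorem for the Projective Line]{A de Finetti Theorem for the Projective Line and for Grassmannians}
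\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a family of random variables indexed by the projective line over an infinite field $K$ is exchangeable whenever its law is invariant under $\PGL_2(K)$. Thus de Finetti's theorem holds for a permutation group in which only the identity fixes three points. The same conclusion is obtained for every Grassmannian over $K$. For the projective line over $\FF_q$ we evaluate all mixed moments with a power-saving error term, uniformly in the characteristic. Earlier theorems of this kind, such as that of Jahel and Tsankov, require every finite set to have a large pointwise stabiliser.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A family of random variables is exchangeable if its law is unchanged by permutations of the indices. A basic problem in the subject is to decide which weaker symmetries already force exchangeability and, more generally, to describe the laws that are invariant under a given permutation group. See Aldous \cite{Aldous} and Austin \cite{Austin}, and \cite{BJM} for recent work.

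In 1937, de Finetti \cite{dF} showed that the law of an infinite exchangeable family $(\xi_w)_{w\in\Omega}$ of real random variables has the form
\begin{equation}\label{mixture}
\int \theta^{\otimes\Omega}\dd\nu(\theta),
\end{equation}
where $\nu$ is a probability measure on the space of probability measures. In 1955, Hewitt and Savage \cite{HS} allowed more general state spaces. In 1957, Ryll-Nardzewski \cite{RN} proved that, for a sequence, it is enough that all subsequences have the same law. In 2022, Jahel and Tsankov \cite{JT} obtained \eqref{mixture} for laws invariant under the automorphism group of a transitive $\aleph_0$-categorical structure with no algebraicity and with weak elimination of imaginaries. Barritault, Jahel, and Joseph \cite{BJJ} then treated further groups, including the isometry group of the rational Urysohn space.

In these results one may hold finitely many indices fixed and move another index to infinitely many places. Linear dependence removes this freedom, and it usually produces new invariant laws. For example, Candela, Gonz\'alez-S\'anchez, and Szegedy \cite{CGS}, answering a question of Austin, described the laws on an infinite-dimensional vector space over $\FF_2$ that are invariant under the affine group. Random polynomials of every degree appear among them.

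Here we show that projective geometry over an infinite field behaves differently. Although a M\"obius transformation is determined by its values at three points, invariance under these transformations forces \eqref{mixture}. As far as we know, this is the first de Finetti theorem for a group in which some finite set has trivial pointwise stabiliser. It settles the problem above for all Grassmannians over infinite fields. We have not seen this case posed separately, and the problem for general permutation groups remains open.

The proof evaluates the mixed moments of the family. By moving the point at infinity, we write one moment as a multiple ergodic average for the additive group of the field in infinitely many ways. We then show that most of these averages factorise. For the second step we use the degree-lowering method of Peluse \cite{Peluse} and of Peluse and Prendiville \cite{PP}, which Frantzikinakis \cite{Fr} brought into ergodic theory. Best and Ferr\'e Moragues \cite{BFM} applied that method to polynomial averages over fields of characteristic zero. For such fields their theorem could replace Section \ref{estimating}, after denominators are cleared. Our argument applies in every characteristic and is quantitative. Also related are the work of Hong and Lim \cite{HL} on progressions given by rational functions over prime fields, and that of Tao \cite{Tao}, who studied progressions in $\SL_2(\FF_q)$ by passing to a Borel subgroup and using Gowers norms.

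\section{Notation and Results}

For a field $K$ we write $\PP^1(K)=K\cup\{\infty\}$, on which $\PGL_2(K)$ acts by M\"obius transformations. The set of $d$-dimensional subspaces of $K^n$ is denoted by $\Gr(d,K^n)$. We write $\EE$ for expectation and $\avg$ for the average over a non-empty finite set. A complex function is \emph{$1$-bounded} if its absolute value is at most $1$.

When $K$ is finite or countable, $\widehat K$ denotes the compact group of characters of $(K,+)$. We write this group additively. It is a vector space over $K$, with $(r\chi)(z):=\chi(rz)$.

\begin{definition}[Invariant Process]
A \emph{process} on a set $\Omega$ is a family $\xi=(\xi_w)_{w\in\Omega}$ of random variables with values in a standard Borel space $E$. If a group $G$ acts on $\Omega$, then $\xi$ is \emph{$G$-invariant} if $(\xi_{gw})_{w\in\Omega}$ has the same finite-dimensional distributions as $\xi$ for all $g\in G$.
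\end{definition}

\begin{definition}[Exchangeable Process]
A process on an infinite set $\Omega$ is \emph{exchangeable} if, for each $k$, the law of $(\xi_{w_1},\ldots,\xi_{w_k})$ is the same for all distinct $w_1,\ldots,w_k\in\Omega$. By \cite{dF,HS}, this holds if and only if the law of $\xi$ has the form \eqref{mixture}.
\end{definition}

Our three theorems are as follows.

\begin{theorem}\label{line}
Let $K$ be an infinite field. Every $\PGL_2(K)$-invariant process on $\PP^1(K)$ is exchangeable.
\end{theorem}

\begin{theorem}\label{grass}
Let $K$ be an infinite field, let $n\geq3$, and let $1\leq d\leq n-1$. Every $\SL_n(K)$-invariant process on $\Gr(d,K^n)$ is exchangeable.
\end{theorem}

\begin{theorem}\label{finite}
Let $k\geq1$ and $\delta_k:=2^{-k^3}$. For all prime powers $q$, all distinct $c_1,\ldots,c_k\in\PP^1(\FF_q)$, and all $1$-bounded functions $f_1,\ldots,f_k$ on $\PP^1(\FF_q)$, we have
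\[
\avg_{g\in\PGL_2(\FF_q)}\prod_{i=1}^k f_i(gc_i)
=\prod_{i=1}^k\ \avg_{c\in\PP^1(\FF_q)}f_i(c)+O_k\big(q^{-\delta_k}\big).
\]
\end{theorem}

In particular, a $\PGL_2(\FF_q)$-invariant random subset $A$ of $\PP^1(\FF_q)$ contains $k$ given points with probability
\[
\EE\bigg[\Big(\frac{|A|}{q+1}\Big)^k\bigg]+O_k\big(q^{-\delta_k}\big).
\]
This may be compared with the finite de Finetti theorem of Diaconis and Freedman \cite{DF}. Their error term is smaller, but they assume invariance under $(q+1)!$ permutations, whereas we use $q^3-q$.

Theorem \ref{line} is also a probabilistic counterpart of the rank one case of a theorem of Putman and Snowden \cite{PS}, which states that Steinberg representations over infinite fields are irreducible. Indeed, let $\ell$ be prime and apply Theorem \ref{line} to Haar measure on the annihilator of a submodule of $\FF_\ell[\PP^1(K)]$. We find that the submodule is stable under all transpositions, and so it is either zero or contains every element whose coefficients sum to zero.

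The next two examples, in which $K$ is countably infinite, show the limits of Theorem \ref{line}.

\begin{remark}
The affine group is not enough. Let $\alpha,\beta$ be independent Haar-distributed elements of $\widehat K$, and put $\xi_c=\alpha+c\beta$ for $c\in K$. This process is invariant under $c\mapsto ac+b$ for $a\neq0$, because $(\alpha,\beta)\mapsto(\alpha+b\beta,a\beta)$ preserves Haar measure. It satisfies $\xi_c=(1-c)\xi_0+c\xi_1$. Exchangeability would then give $\xi_c=\xi_{c'}$ for all $c,c'\notin\{0,1\}$, which is false.
\end{remark}

\begin{remark}
There is no analogue for variables indexed by pairs of points. For distinct $a,b\in\PP^1(K)$, let $P_{a,b}$ be the projection of $K^2$ with image $a$ and kernel $b$. Let $\psi$ be a Haar-distributed character of the additive group of $2\times2$ matrices, and put $\xi_{a,b}=\psi(P_{a,b})$. This array is $\PGL_2(K)$-invariant. Since $P_{\infty,b}=\left(\begin{smallmatrix}1&-b\\0&0\end{smallmatrix}\right)$, the identity $\xi_{\infty,0}\,\xi_{\infty,x}=\xi_{\infty,b}\,\xi_{\infty,c}$ holds almost surely if and only if $x=b+c$. So the array is not invariant under all permutations of $\PP^1(K)$.
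\end{remark}

\section{Preliminary Results}

In this section and the next two, $K$ is a finite or countable field. We fix a F{\o}lner sequence $(\Phi_N)$ for $(K,+)$, taking $\Phi_N=K$ if $K$ is finite.

\begin{definition}[System]
A \emph{system} is a standard probability space $(X,\mu)$ with a measure-preserving action of $(K,+)$. We write $T^xF$ for the translate of a function $F$ by $x\in K$. An \emph{eigenfunction} is a function $e$ with $|e|=1$ such that $T^xe=\chi(x)e$ for some $\chi\in\widehat K$ and all $x\in K$.
\end{definition}

Products, conjugates, and translates of eigenfunctions are eigenfunctions. In an ergodic system, $e$ is constant if $\chi$ is trivial, and $\int e\dd\mu=0$ otherwise.

Let $\CC$ denote complex conjugation. For $x\in K$ we put $\Delta_xF:=T^xF\cdot\overline F$. For $h\in K^u$ we put $\Delta_h:=\Delta_{h_1}\cdots\Delta_{h_u}$ and $\Sigma h:=h_1+\cdots+h_u$. Given $h^0,h^1\in K^u$ and $\omega\in\{0,1\}^u$, we write $h^\omega:=(h_1^{\omega_1},\ldots,h_u^{\omega_u})$ and $|\omega|:=\omega_1+\cdots+\omega_u$, and we define
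\[
F^\square:=\prod_{\omega\in\{0,1\}^u}\CC^{|\omega|}T^{\Sigma h^\omega}F .
\]
This function depends on $h^0$ and $h^1$. It is a translate of $\CC^u\Delta_{h^1-h^0}F$.

We recall the seminorms of Host and Kra \cite{HK}; see \cite[Appendix A]{BTZ} for countable abelian groups. Let $\mu^{[0]}=\mu$, and let $\mu^{[s+1]}$ be the relatively independent product of two copies of $\mu^{[s]}$ over the sets invariant under the diagonal action. For bounded $F$ and $s\geq1$,
\[
\|F\|_{U^s}^{2^s}:=\int F^{[s]}\dd\mu^{[s]},\qquad\text{where}\quad F^{[s]}:=\bigotimes_{\omega\in\{0,1\}^s}\CC^{|\omega|}F .
\]
In an ergodic system, $\|F\|_{U^1}=|\int F\dd\mu|$.

\begin{lemma}\label{seminorms}
Let $F$ be a bounded function on an ergodic system and let $u\geq1$. Write $H=\Phi_{N_1}\times\cdots\times\Phi_{N_u}$, and let $\Lim$ denote the iterated limit $\lim_{N_1\to\infty}\cdots\lim_{N_u\to\infty}$. Then
\begin{align}
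\|F\|_{U^u}^{2^u}&=\Lim\avg_{h^0,h^1\in H}\int F^\square\dd\mu,\label{U0}\\
\|F\|_{U^{u+1}}^{2^{u+1}}&=\Lim\avg_{h^0,h^1\in H}\Big|\int F^\square\dd\mu\Big|^2,\label{U1}\\
\|F\|_{U^{u+2}}^{2^{u+2}}&=\Lim\avg_{h\in H}\|\Delta_hF\|_{U^2}^4.\label{U2}
\end{align}
\end{lemma}

\begin{proof}
For $s\geq0$, the quantity $\|F\|_{U^{s+1}}^{2^{s+1}}$ is the squared norm of the projection of $F^{[s]}$ onto the invariant functions in $L^2(\mu^{[s]})$. By the mean ergodic theorem it is equal to both
\[
\lim_{N\to\infty}\avg_{x\in\Phi_N}\int(\Delta_xF)^{[s]}\dd\mu^{[s]}
\quad\text{and}\quad
\lim_{N\to\infty}\avg_{x,y\in\Phi_N}\int(\Delta_{y-x}F)^{[s]}\dd\mu^{[s]} .
\]
Using the second formula $u$ times gives \eqref{U0} and \eqref{U1}. Using the first $u$ times gives \eqref{U2}.
\end{proof}

\begin{lemma}\label{inverse}
Let $F$ be a $1$-bounded function on an ergodic system. There is an eigenfunction $e$ such that $\int Fe\dd\mu$ is real and at least $\|F\|_{U^2}^4$.
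\end{lemma}

\begin{proof}
Choose one eigenfunction $e_\chi$ for each eigenvalue $\chi$. By Wiener's lemma,
\[
\|F\|_{U^2}^4=\lim_{N\to\infty}\avg_{x\in\Phi_N}\Big|\int\Delta_xF\dd\mu\Big|^2=\sum_\chi\Big|\int F\overline{e_\chi}\dd\mu\Big|^4 .
\]
By Bessel's inequality the right side is at most $\max_\chi|\int F\overline{e_\chi}\dd\mu|$. We take $e$ to be a suitable multiple of a function $\overline{e_\chi}$ that attains the maximum.
\end{proof}

We also need the box norm inequality. By a \emph{mean} we understand a positive linear functional $\mathcal L$ on bounded measurable functions such that $\mathcal L1=1$.

\begin{lemma}\label{box}
Let $H=H_1\times\cdots\times H_u$ be a product of non-empty finite sets, and let $\mathcal L$ be a mean on some space. For $h\in H$, let $A(h),b_1(h),\ldots,b_u(h)$ be $1$-bounded measurable functions on that space, where $b_j(h)$ does not depend on $h_j$. Then
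\[
\bigg|\mathcal L\avg_{h\in H}A(h)\prod_{j=1}^ub_j(h)\bigg|^{2^u}
\leq\avg_{h^0,h^1\in H}\mathcal L\prod_{\omega\in\{0,1\}^u}\CC^{|\omega|}A(h^\omega).
\]
\end{lemma}

\begin{proof}
When $\mathcal L$ is evaluation at a point, this follows from $u$ applications of the Cauchy--Schwarz inequality, the $j$-th of which removes $b_j$ and doubles $h_j$; see \cite[Appendix B]{GT}. The general case follows because $|\mathcal LY|^{2^u}\leq\mathcal L\big(|Y|^{2^u}\big)$.
\end{proof}

\section{Mixed Moments: Passing to Ergodic Averages}

Fix distinct $c_1,\ldots,c_k\in K$. For $t\in K\setminus\{c_1,\ldots,c_k\}$ we put
\[
r_i(t):=\frac1{c_i-t}.
\]
The elements $r_1(t),\ldots,r_k(t)$ are distinct.

\begin{definition}
For bounded functions $F_1,\ldots,F_k$ on a system $(X,\mu)$, we define
\[
\Lambda^\mu_{t,N}(F_1,\ldots,F_k):=\avg_{z\in\Phi_N}\int\prod_{i=1}^kT^{zr_i(t)}F_i\dd\mu .
\]
\end{definition}

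\begin{lemma}\label{express}
Let $K$ be countably infinite, and let $\mu$ be the law on $X=E^{\PP^1(K)}$ of a $\PGL_2(K)$-invariant process. Let $K$ act on $X$ by translating the indices. For bounded measurable functions $f_i$ on $E$, put $F_i:=f_i(\xi_0)$. Then, for every $t\in K\setminus\{c_1,\ldots,c_k\}$,
\[
\EE\prod_{i=1}^kf_i(\xi_{c_i})=\lim_{N\to\infty}\Lambda^\mu_{t,N}(F_1,\ldots,F_k).
\]
\end{lemma}

\begin{proof}
We have $T^xF_i=f_i(\xi_x)$. For $z\neq0$, the M\"obius transformation $c\mapsto z/(c-t)$ sends $c_i$ to $zr_i(t)$. Hence every term of $\Lambda^\mu_{t,N}$ with $z\neq0$ is equal to the left side. The term $z=0$ is negligible because $|\Phi_N|\to\infty$.
\end{proof}

\begin{lemma}\label{expressfinite}
Let $K=\FF_q$ with $q>k$, and let $K$ act by translation on $X=\FF_q$ with the uniform measure $\mu$. For $1$-bounded functions $f_i$ on $\PP^1(\FF_q)$ we have
\[
\avg_{g\in\PGL_2(\FF_q)}\prod_{i=1}^kf_i(gc_i)
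=\avg_{t\in\FF_q\setminus\{c_1,\ldots,c_k\}}\Lambda^\mu_{t,N}(f_1,\ldots,f_k)+O\Big(\frac kq\Big).
\]
\end{lemma}

\begin{proof}
The pole $t=g^{-1}\infty$ is uniformly distributed on $\PP^1(\FF_q)$, so we may discard the cases $t\in\{\infty,c_1,\ldots,c_k\}$ at a cost of $O(k/q)$. The transformations with a given pole $t\in\FF_q$ are the maps $c\mapsto x+z/(c-t)$ with $x\in\FF_q$ and $z\in\FF_q^*$, each occurring once. Including $z=0$ costs $O(1/q)$.
\end{proof}

\section{Mixed Moments: Estimating the Averages}\label{estimating}

This section is devoted to the following estimate.

\begin{proposition}\label{main}
Let $(X,\mu)$ be an ergodic system, and let $\TT$ be a non-empty finite subset of $K\setminus\{c_1,\ldots,c_k\}$. For all $1$-bounded $F_1,\ldots,F_k$ we have
\[
\limsup_{N\to\infty}\ \avg_{t\in\TT}\bigg|\Lambda^\mu_{t,N}(F_1,\ldots,F_k)-\prod_{i=1}^k\int F_i\dd\mu\bigg|
\leq4k\Big(\frac k{|\TT|}\Big)^{\delta_k}.
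\]
\end{proposition}

We fix the system and the set $\TT$. The upper limit of a bounded sequence is its limit along some non-principal ultrafilter, so it suffices to bound the limit along an arbitrary such ultrafilter $\mathcal U$. Put
\[
\MM_z:=\lim_{N\to\mathcal U}\avg_{z\in\Phi_N}
\qquad\text{and}\qquad
\Lambda_t:=\lim_{N\to\mathcal U}\Lambda^\mu_{t,N}.
\]
Then $\MM_z$ is a translation-invariant mean on $K$. In particular, it vanishes on non-trivial characters. Since $\mu$ is invariant, for each index $l$ we have
\begin{equation}\label{shifted}
\Lambda_t(F_1,\ldots,F_k)=\MM_z\int F_l\prod_{i\neq l}T^{z(r_i(t)-r_l(t))}F_i\dd\mu .
\end{equation}

\begin{lemma}\label{vN}
Let $k\geq2$. For all $1$-bounded $F_1,\ldots,F_k$, all $t\in\TT$, and all $l$, we have $|\Lambda_t(F_1,\ldots,F_k)|\leq\|F_l\|_{U^{k-1}}$.
\end{lemma}

\begin{proof}
We may assume that $l=k$. Put $\rho_i:=r_i(t)-r_k(t)$, which is non-zero for $i<k$. Given $h\in K^{k-1}$, we replace $z$ by $z-\sum_jh_j/\rho_j$ in \eqref{shifted} and apply $T^{\Sigma h}$ to the integrand. This gives
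\[
\Lambda_t(F_1,\ldots,F_k)=\MM_z\int T^{\Sigma h}F_k\prod_{i<k}T^{z\rho_i+\sum_jh_j(1-\rho_i/\rho_j)}F_i\dd\mu .
\]
The factor that involves $F_i$, for $i<k$, does not depend on $h_i$. We average over $h\in\Phi_{N_1}\times\cdots\times\Phi_{N_{k-1}}$, apply Lemma \ref{box}, and conclude by \eqref{U0}.
\end{proof}

\begin{definition}
For $1\leq m\leq k$, let $\varepsilon_m$ be the supremum of
\[
\avg_{t\in\TT}|\Lambda_t(F_1,\ldots,F_k)|
\]
over all tuples of $1$-bounded functions in which at least one function has integral zero and at most $m$ functions are not eigenfunctions. Note that $0\leq\varepsilon_m\leq1$.
\end{definition}

We bound $\varepsilon_1$ by orthogonality of characters, and then we increase $m$ one step at a time.

\begin{lemma}\label{base}
We have $\varepsilon_1\leq(k-1)/|\TT|$.
\end{lemma}

\begin{proof}
We may assume that $F_2,\ldots,F_k$ are eigenfunctions, with eigenvalues $\chi_2,\ldots,\chi_k$. Put $\chi_1:=-(\chi_2+\cdots+\chi_k)$. By \eqref{shifted} with $l=1$,
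\[
\Lambda_t(F_1,\ldots,F_k)=
\begin{cases}
\int F_1\cdots F_k\dd\mu&\text{if }\sum_{i=1}^kr_i(t)\chi_i=0\text{ in }\widehat K,\\
0&\text{otherwise.}
\end{cases}
\]
If all the $\chi_i$ are trivial, then $F_2,\ldots,F_k$ are non-zero constants. So $F_1$ has integral zero, and $\Lambda_t=0$ for all $t$.

Otherwise, choose a $K$-linear map $\widehat K\to K$ under which the images $a_i$ of the $\chi_i$ are not all zero. If $\Lambda_t\neq0$, then
\[
\sum_{i=1}^k\frac{a_i}{c_i-t}=0 .
\]
The poles $c_i$ are distinct, so the left side is a non-zero rational function of $t$. Its numerator has degree at most $k-1$. Hence there are at most $k-1$ such $t$.
\end{proof}

\begin{lemma}\label{step}
For $2\leq m\leq k$ we have $\varepsilon_m\leq\sqrt2\,\varepsilon_{m-1}^{\,2^{-k^2}}$.
\end{lemma}

\begin{proof}
Write $\varepsilon=\varepsilon_{m-1}$. Let $F_1,\ldots,F_k$ be as in the definition of $\varepsilon_m$, and put $\eta:=\avg_{t\in\TT}|\Lambda_t(F_1,\ldots,F_k)|$. We may assume that exactly $m$ of the functions are not eigenfunctions, since otherwise $\eta\leq\varepsilon$. As $m\geq2$, we can relabel so that $F_k$ is not an eigenfunction and one of $F_1,\ldots,F_{k-1}$ has integral zero.

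Choose $\zeta_t$ of modulus $1$ such that $\zeta_t\Lambda_t(F_1,\ldots,F_k)\geq0$, and put
\[
D_{t,z}:=\zeta_t\prod_{i<k}T^{z(r_i(t)-r_k(t))}F_i .
\]
By the duality between $L^1$ and $L^\infty$, there is a $1$-bounded function $D$ such that
\begin{equation}\label{dual}
\int DY\dd\mu=\avg_{t\in\TT}\MM_z\int D_{t,z}Y\dd\mu
=\avg_{t\in\TT}\zeta_t\Lambda_t(F_1,\ldots,F_{k-1},Y)
\end{equation}
for all bounded $Y$. Taking $Y=F_k$, then taking $Y=\overline D$ and using Lemma \ref{vN}, we obtain
\begin{equation}\label{eta}
\eta^2\leq\int|D|^2\dd\mu\leq\|D\|_{U^{k-1}} .
\end{equation}
If $Y$ is an eigenfunction, then \eqref{dual} is at most $\varepsilon$ in absolute value. So, by Lemma \ref{inverse},
\begin{equation}\label{low}
\|D\|_{U^1}\leq\varepsilon\qquad\text{and}\qquad\|D\|_{U^2}^4\leq\varepsilon .
\end{equation}
We claim that, for all $s\geq3$,
\begin{equation}\label{lowering}
\|D\|_{U^s}^{2^{2s-1}}\leq\varepsilon+\|D\|_{U^{s-1}} .
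\end{equation}

To prove this, put $u=s-2$ and $H=\Phi_{N_1}\times\cdots\times\Phi_{N_u}$. For each $h\in K^u$, Lemma \ref{inverse} gives an eigenfunction $e_h$ such that
\[
a(h):=\int\Delta_hD\cdot e_h\dd\mu\qquad\text{satisfies}\qquad\|\Delta_hD\|_{U^2}^4\leq a(h)\leq1 .
\]
The function $\Delta_hD$ is a product of $2^u$ factors. One of them is $T^{\Sigma h}D$, and each of the others is independent of some coordinate of $h$. Thus
\begin{equation}\label{top}
\Delta_hD=T^{\Sigma h}D\cdot\prod_{j=1}^ub_j(h),
\end{equation}
where $b_j(h)$ is $1$-bounded and does not depend on $h_j$. We expand only the factor $T^{\Sigma h}D$ by means of \eqref{dual}, which gives
\[
\avg_{h\in H}a(h)^2=\avg_{t\in\TT}\MM_z\int\avg_{h\in H}a(h)\,e_h\,T^{\Sigma h}D_{t,z}\prod_{j=1}^ub_j(h)\dd\mu .
\]
We now apply Lemma \ref{box} with the mean $\avg_t\MM_z\int\dd\mu$ and with $A(h)=a(h)e_hT^{\Sigma h}D_{t,z}$. The factors $\zeta_t$ cancel because $u\geq1$. Writing
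\[
e^*:=\prod_{\omega\in\{0,1\}^u}\CC^{|\omega|}e_{h^\omega}
\]
and using \eqref{shifted} and the bound $0\leq\prod_\omega a(h^\omega)\leq a(h^0)$, we find that
\begin{equation}\label{interchange}
\Big(\avg_{h\in H}a(h)^2\Big)^{2^u}
\leq\avg_{h^0,h^1\in H}a(h^0)\avg_{t\in\TT}\big|\Lambda_t(F_1^\square,\ldots,F_{k-1}^\square,e^*)\big| .
\end{equation}

The function $e^*$ is an eigenfunction, and $F_i^\square$ is an eigenfunction whenever $F_i$ is. So at most $m-1$ entries of the tuple in \eqref{interchange} are not eigenfunctions. If $e^*$ is not constant, then it has integral zero, and the average over $t$ is at most $\varepsilon$.

If $e^*$ is constant, then we bound the average over $t$ by $1$. In this case $e_{h^0}$ is equal to $\prod_{\omega\neq0}\CC^{|\omega|+1}e_{h^\omega}$ up to a constant of modulus $1$, and so $a(h^0)=|J(h^0,h^1)|$, where
\[
J(h^0,h^1):=\int\Delta_{h^0}D\prod_{\omega\neq0}\CC^{|\omega|+1}e_{h^\omega}\dd\mu .
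\]
Hence the right side of \eqref{interchange} is at most $\varepsilon+\avg_{h^0,h^1\in H}|J(h^0,h^1)|$.

Fix $h^1$. For $\omega\neq0$, the function $e_{h^\omega}$ is independent of some coordinate of $h^0$. By \eqref{top} we can therefore write $J(h,h^1)=\int T^{\Sigma h}D\prod_jb_j'(h)\dd\mu$, where $b_j'(h)$ is $1$-bounded and does not depend on $h_j$. Consequently,
\[
\avg_{h\in H}|J(h,h^1)|^2
=\int\avg_{h\in H}\Big(T^{\Sigma h}D\otimes\overline{T^{\Sigma h}D}\Big)\prod_{j=1}^u\Big(b_j'(h)\otimes\overline{b_j'(h)}\Big)\dd(\mu\times\mu).
\]
By Lemma \ref{box} this is at most $R_H^{1/2^u}$, where $R_H$ is the average of $|\int D^\square\dd\mu|^2$ over $H\times H$. Applying the Cauchy--Schwarz inequality to the averages of $a$ and of $|J|$, we arrive at
\[
\Big(\avg_{h\in H}\|\Delta_hD\|_{U^2}^4\Big)^{2^{u+1}}\leq\varepsilon+R_H^{1/2^{u+1}} .
\]
Taking the iterated limit and using \eqref{U1} and \eqref{U2} proves \eqref{lowering}.

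Since $s^2=(s-1)^2+2s-1$, it follows from \eqref{low} and \eqref{lowering}, by induction, that $\|D\|_{U^s}\leq2\varepsilon^{2^{-s^2}}$ for all $s\geq1$. We substitute this into \eqref{eta} and note that $(k-1)^2+1\leq k^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
By Lemmas \ref{base} and \ref{step}, we have $\varepsilon_k\leq2\varepsilon_1^{\delta_k}\leq2(k/|\TT|)^{\delta_k}$. Write $\alpha_i=\int F_i\dd\mu$. By multilinearity,
\[
\Lambda_t(F_1,\ldots,F_k)-\prod_{i=1}^k\alpha_i
=2\sum_{j=1}^k\Lambda_t\Big(\alpha_1,\ldots,\alpha_{j-1},\frac{F_j-\alpha_j}2,F_{j+1},\ldots,F_k\Big).
\]
Each tuple on the right is $1$-bounded and contains a function of integral zero. So the absolute value of the left side has average at most $2k\varepsilon_k$ over $t\in\TT$.
\end{proof}

\section{The Projective Line}

\begin{proof}[Proof of Theorem \ref{line}]
Any finite subset of $\PP^1(K)$ lies in $\PP^1(K_0)$ for some countably infinite subfield $K_0$, and the restricted process is $\PGL_2(K_0)$-invariant. So we may assume that $K$ is countable.

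We use the notation of Lemma \ref{express}, with $1$-bounded functions $f_i$. Let $\mu=\int\mu_y\dd\nu(y)$ be the ergodic decomposition of $\mu$ under the translations, and let $\theta_y$ be the law of $\xi_0$ under $\mu_y$. For distinct $c_1,\ldots,c_k\in K$ and any non-empty finite $\TT\subseteq K\setminus\{c_1,\ldots,c_k\}$, Lemma \ref{express} gives
\[
\EE\prod_{i=1}^kf_i(\xi_{c_i})=\lim_{N\to\infty}\int\avg_{t\in\TT}\Lambda^{\mu_y}_{t,N}(F_1,\ldots,F_k)\dd\nu(y).
\]
We apply Proposition \ref{main} to each $\mu_y$. The integrands are uniformly bounded, so the reverse Fatou lemma gives
\[
\bigg|\EE\prod_{i=1}^kf_i(\xi_{c_i})-\int\prod_{i=1}^k\Big(\int f_i\dd\theta_y\Big)\dd\nu(y)\bigg|\leq4k\Big(\frac k{|\TT|}\Big)^{\delta_k}.
\]
Since $K$ is infinite, $\TT$ may be arbitrarily large, and so the left side is zero. The same holds if one of the $c_i$ is $\infty$, because some M\"obius transformation sends all the $c_i$ into $K$. Hence $\mu=\int\theta_y^{\otimes\PP^1(K)}\dd\nu(y)$, which is an exchangeable law.
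\end{proof}

\begin{remark}
For $K=\mathbb R$, invariance under $\PSL_2(\mathbb R)$ is enough. Indeed, we may translate the sets $\Phi_N\subseteq K_0$ so that they consist of negative numbers, and then every transformation used above can be taken to have positive determinant.
\end{remark}

\begin{proof}[Proof of Theorem \ref{finite}]
We may assume that $q\geq2k$. Replacing $g$ by $gg_0$ for a suitable $g_0$, we may also assume that no $c_i$ is $\infty$. The system in Lemma \ref{expressfinite} is ergodic, and $\Lambda^\mu_{t,N}$ does not depend on $N$. We apply that lemma and Proposition \ref{main} with $\TT=\FF_q\setminus\{c_1,\ldots,c_k\}$, for which $|\TT|\geq q/2$. It remains to note that the averages of $f_i$ over $\FF_q$ and over $\PP^1(\FF_q)$ differ by $O(1/q)$.
\end{proof}

\section{Grassmannians}

We now deduce Theorem \ref{grass} from Theorem \ref{line}. Finitely many subspaces are always defined over a countably infinite subfield, so we may again assume that $K$ is countable. Let $\xi$ be an $\SL_n(K)$-invariant process on $\Omega=\Gr(d,K^n)$, realised as the coordinate process on $E^\Omega$. Each $g\in\SL_n(K)$ acts on this space, preserving the measure, with $T^g\big(f(\xi_W)\big)=f(\xi_{gW})$. Throughout, $f$ and $f_i$ denote measurable functions from $E$ to $[0,1]$.

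Suppose that $\xi$ is exchangeable on an infinite set $S\subseteq\Omega$. By \eqref{mixture}, the averages of $f(\xi_W)$ over finite subsets of $S$ converge in $L^2$ as the size of the subset tends to infinity. The limit, which we denote by $m_S(f)$, is the conditional mean of $f(\xi_W)$ given $\theta$. Conditional independence gives
\begin{equation}\label{centred}
\EE\prod_{W\in S'}\big(f(\xi_W)-m_S(f)\big)=0
\end{equation}
for every non-empty finite $S'\subseteq S$. We also have $T^gm_S(f)=m_{gS}(f)$.

For a subspace $B$ of dimension $d+1$, let $S_B:=\{W\in\Omega:W\subseteq B\}$.

\begin{lemma}\label{local}
Let $1\leq d\leq n-2$. Suppose that $\xi$ is exchangeable on every $S_B$ and that, for every $f$, the function $m(f):=m_{S_B}(f)$ does not depend on $B$. Then $\xi$ is exchangeable on $\Omega$.
\end{lemma}

\begin{proof}
The functions $m(f)$ are $\SL_n(K)$-invariant. It suffices to show that
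\[
\EE\prod_{i=0}^uf_i(\xi_{W_i})=\EE\prod_{i=0}^um(f_i)
\]
for all $u\geq1$ and all distinct $W_0,\ldots,W_u\in\Omega$. We replace the factors one at a time. After relabelling, we must show that
\[
I:=\EE\Big[Z_{W_0}\prod_{j=1}^uY_j\Big]=0,\qquad\text{where}\quad Z_W:=f_0(\xi_W)-m(f_0),
\]
and where each $Y_j$ is either $f_j(\xi_{W_j})$ or $m(f_j)$. In both cases $Y_j$ is $1$-bounded and is fixed by the stabiliser of $W_j$.

For $1\leq j\leq u$, choose $w_j\in W_0\setminus W_j$. Since $K$ is infinite and $d+1<n$, there is a vector $v$ lying outside $W_0$ and outside each $W_j+Kw_j$. Then $w_j\notin W_j+Kv$, so there is a linear form $\lambda_j$ that vanishes on $W_j+Kv$ and satisfies $\lambda_j(w_j)=1$. For $h\in K^u$, define
\[
g_h(x):=x+\sum_{j=1}^uh_j\lambda_j(x)v .
\]
As $\lambda_j(v)=0$ for all $j$, the map $h\mapsto g_h$ is a homomorphism from $K^u$ to $\SL_n(K)$. Its $j$-th coordinate subgroup fixes $W_j$, and so $T^{g_h}Y_j$ does not depend on $h_j$.

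Let $\Psi$ be a non-empty finite subset of $K$. We apply $T^{g_h}$ inside the expectation that defines $I$ and average over $h\in\Psi^u$. Lemma \ref{box} gives
\[
|I|^{2^u}\leq\avg_{h^0,h^1\in\Psi^u}\EE\prod_{\omega\in\{0,1\}^u}Z_{g_{h^\omega}W_0}.
\]
All the subspaces $g_{h^\omega}W_0$ belong to $S_B$ with $B=W_0+Kv$. By \eqref{centred}, the expectation vanishes whenever they are distinct.

Now, $g_hW_0$ is the graph of the restriction of $\sum_jh_j\lambda_j$ to $W_0$, and no $\lambda_j$ vanishes on $W_0$. Suppose that $\omega_j\neq\omega_j'$. Once all the other variables are fixed, at most one value of $h_j^0$ gives $g_{h^\omega}W_0=g_{h^{\omega'}}W_0$. Hence $|I|^{2^u}\leq4^u/|\Psi|$, and letting $|\Psi|\to\infty$ gives $I=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{grass}]
First let $d=1$. Each $S_B$ is a projective line. Since $n\geq3$, the stabiliser of $B$ in $\SL_n(K)$ induces all of $\GL(B)$, and so $\xi$ is exchangeable on $S_B$ by Theorem \ref{line}. The action on $\Omega$ is doubly transitive, so the numbers $a=\EE[f(\xi_W)^2]$ and $b=\EE[f(\xi_W)f(\xi_{W'})]$ do not depend on the distinct points $W,W'$. For non-empty finite $S,S'\subseteq\Omega$, expanding the square gives
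\[
\EE\Big|\avg_{W\in S}f(\xi_W)-\avg_{W\in S'}f(\xi_W)\Big|^2\leq|a-b|\Big(\frac1{|S|}+\frac1{|S'|}\Big).
\]
Thus $m_{S_B}(f)$ does not depend on $B$, and Lemma \ref{local} proves the case $d=1$ for all $n\geq3$. The case $d=n-1$ follows by passing to the dual space.

Now let $2\leq d\leq n-2$. The set $S_B$ consists of the hyperplanes of $B$, and so $\xi$ is exchangeable on $S_B$ by what we have just proved. Similarly, for a subspace $A$ of dimension $d-1$, the process is exchangeable on $S^A:=\{W\in\Omega:W\supseteq A\}$, which is the projective space of $K^n/A$. If $A\subseteq B$, then $S^A\cap S_B$ is infinite, and so $m_{S^A}(f)=m_{S_B}(f)$. It follows that $m_{S_B}(f)=m_{S_{B'}}(f)$ whenever $\dim(B\cap B')\geq d-1$. Any two subspaces of dimension $d+1$ are joined by a chain of such pairs, obtained by changing one basis vector at a time. So Lemma \ref{local} applies again, and $\xi$ is exchangeable.
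\end{proof}

\begin{thebibliography}{99}

\bibitem{Aldous} D. J. Aldous, \emph{Exchangeability and related topics}, \'Ecole d'\'et\'e de probabilit\'es de Saint-Flour XIII, Lecture Notes in Math. 1117, Springer, 1985.

\bibitem{Austin} T. Austin, \emph{On exchangeable random variables and the statistics of large graphs and hypergraphs}, Probab. Surv. 5 (2008).

\bibitem{BJJ} R. Barritault, C. Jahel, and M. Joseph, \emph{Unitary representations of the isometry groups of Urysohn spaces}, preprint (2024).

\bibitem{BTZ} V. Bergelson, T. Tao, and T. Ziegler, \emph{An inverse theorem for the uniformity seminorms associated with the action of $\FF_p^\infty$}, Geom. Funct. Anal. 19 (2010).

\bibitem{BFM} A. Best and A. Ferr\'e Moragues, \emph{Polynomial ergodic averages for certain countable ring actions}, Discrete Contin. Dyn. Syst. 42 (2022).

\bibitem{BJM} S. Braunfeld, C. Jahel, and P. Marimon, \emph{When invariance implies exchangeability (and applications to invariant Keisler measures)}, preprint (2024).

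\bibitem{CGS} P. Candela, D. Gonz\'alez-S\'anchez, and B. Szegedy, \emph{On $\FF_2^\omega$-affine-exchangeable probability measures}, Studia Math. 279 (2024).

\bibitem{DF} P. Diaconis and D. Freedman, \emph{Finite exchangeable sequences}, Ann. Probab. 8 (1980).

\bibitem{dF} B. de Finetti, \emph{La pr\'evision: ses lois logiques, ses sources subjectives}, Ann. Inst. H. Poincar\'e 7 (1937).

\bibitem{Fr} N. Frantzikinakis, \emph{Joint ergodicity of sequences}, Adv. Math. 417 (2023).

\bibitem{GT} B. Green and T. Tao, \emph{Linear equations in primes}, Ann. of Math. 171 (2010).

\bibitem{HS} E. Hewitt and L. J. Savage, \emph{Symmetric measures on Cartesian products}, Trans. Amer. Math. Soc. 80 (1955).

\bibitem{HL} G.-D. Hong and Z. L. Lim, \emph{Uniform nonlinear Szemer\'edi theorem for rational functions in finite fields}, preprint (2024).

\bibitem{HK} B. Host and B. Kra, \emph{Nonconventional ergodic averages and nilmanifolds}, Ann. of Math. 161 (2005).

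\bibitem{JT} C. Jahel and T. Tsankov, \emph{Invariant measures on products and on the space of linear orders}, J. \'Ec. polytech. Math. 9 (2022).

\bibitem{Peluse} S. Peluse, \emph{On the polynomial Szemer\'edi theorem in finite fields}, Duke Math. J. 168 (2019).

\bibitem{PP} S. Peluse and S. Prendiville, \emph{Quantitative bounds in the nonlinear Roth theorem}, Invent. Math. 238 (2024).

\bibitem{PS} A. Putman and A. Snowden, \emph{The Steinberg representation is irreducible}, Duke Math. J. 172 (2023).

\bibitem{RN} C. Ryll-Nardzewski, \emph{On stationary sequences of random variables and the de Finetti's equivalence}, Colloq. Math. 4 (1957).

\bibitem{Tao} T. Tao, \emph{Mixing for progressions in nonabelian groups}, Forum Math. Sigma 1 (2013).

\end{thebibliography}

\end{document}
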